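\documentclass[onecolumn,a4paper]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathbf H}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cP}{\mathcal P}

\title{An Elementary Proof of the Canonical Conditions\\ for K/2 Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of G\"ul, Stotz, Jafar, B\"olcskei, and Shamai, according to which an injectivity condition on the channel matrix is always sufficient, and almost always necessary, for every user of a constant $K$-user interference channel to achieve $1/2$ degree of freedom. The original proof depends on Hochman's theorem on self-similar measures. Ours replaces it by a union bound over randomly weighted signal layers. We also show, using two elementary entropy inequalities, that necessity holds for every fully-connected channel matrix, with no exceptional set.
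\end{abstract}

\section{INTRODUCTION}

Interference alignment, introduced for the $K$-user interference channel (IC) by Cadambe and Jafar \cite{CJ}, lets every user achieve $1/2$ degree of freedom (DoF) when the channel varies in time or frequency. For constant single-antenna ICs, the arithmetic of the channel coefficients matters. Fully-connected ICs with rational coefficients have fewer than $K/2$ DoF \cite{EO}, whereas almost all real matrices admit $K/2$ DoF \cite{MGMK}. G\"ul et al. \cite{GSJBS} identified an injectivity condition that is sufficient for $1/2$ DoF per user for all channel matrices, and necessary for almost all of them. The purpose of this paper is to prove their theorem from basic properties of entropy.

\textit{Relation to prior work.} The main obstacle to sufficiency is that received constellation points may be distinct and yet extremely close. Motahari et al. \cite{MGMK} control their distance through Diophantine approximation on manifolds, which excludes an unspecified null set of channels. Stotz and B\"olcskei \cite{SB} avoid this exclusion by combining the information dimension framework of Wu et al. \cite{WSV} with a deep theorem of Hochman \cite{Hochman}. The sufficiency proof in \cite{GSJBS}, the only one we know, relies on that route. The necessity proof in \cite{GSJBS} starts from a single-letter DoF formula, known for an unspecified set of full measure \cite{WSV,SB}, and proceeds by two nested inductions. Non-fully-connected $3$-user ICs are treated there separately, by enumerating topologies.

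\textit{Contributions.} For sufficiency, we keep the polynomial alphabets of \cite{GSJBS} and superimpose many layers of symbols, with weights that are chosen at random and shared by all transmitters. A union bound then gives the required minimum distance for every fixed channel. No fractal geometry, Diophantine approximation, or DoF formula is needed. Necessity for almost all matrices follows from a countability argument, which completes the proof of the theorem. That argument says nothing about any particular channel, so we also give a short converse that does. It applies to all fully-connected matrices and all $3$-user matrices. For fully-connected ICs, this eliminates the exceptional set left open in \cite[Rem.~1]{GSJBS}.

\textit{Notation.} Logarithms are binary, $H(\cdot)$ and $h(\cdot)$ are entropy and differential entropy, and $\fl{\cdot}$ acts on vectors coordinatewise. Constants implied by $O(\cdot)$ never depend on the block length or on $\snr$.

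\textit{Outline of the paper.} Sections~\ref{sec:model} and \ref{sec:main} contain the model and the results. The theorem of \cite{GSJBS} is proved in full in Sections~\ref{sec:idea}--\ref{sec:nec}. Sections~\ref{sec:entropy} and \ref{sec:all} establish the stronger converse, and Section~\ref{sec:app} applies it. The appendix relates our definition of DoF to achievable rates.

\section{SYSTEM MODEL}\label{sec:model}

Let $K\geqslant 3$, and let $\HH=(h_{ij})\in\mathbb R^{K\times K}$ have nonzero diagonal entries and be known to all terminals. Put $m=\frac12\log\snr$. Over a block of $n$ channel uses, receiver $i$ observes
\[
Y_i=2^mS_i+Z_i,\qquad\text{where}\quad S_i=h_{ii}X_i+T_i,\quad T_i=\sum_{j\neq i}h_{ij}X_j .
\]
The \emph{inputs} $X_1,\dots,X_K\in\mathbb R^n$ are independent and satisfy $\mathbb E\|X_j\|^2\leqslant n$. The noise samples are i.i.d., with finite differential entropy and with integer parts of finite entropy. The \emph{topology} of $\HH$ is the set of positions of its zeros, and $\HH$ is \emph{fully connected} if it has none.

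As in \cite[Sec.~II]{GSJBS}, individual DoF are expressed through quantized entropies. For a random vector $U\in\mathbb R^n$, let
\[
D(U):=\frac{H(\fl{2^mU})}{mn},\qquad\text{and set}\quad \DoF_i:=D(S_i)-D(T_i).
\]

\begin{definition}\label{def:half}
\emph{Each user achieves $1/2$ DoF} if there is a sequence $m\to\infty$, with a block length and inputs for each of its members, along which $\DoF_i\geqslant 1/2-o(1)$ for $i=1,\dots,K$.
\end{definition}

The appendix shows that this agrees with the usual notion in terms of rates.

We shall use the following \emph{rounding principle}: if each of two discrete random vectors determines the other up to $C^n$ possibilities, their entropies differ by at most $n\log C$. In particular, for fixed real $c\neq0$,
\begin{equation}\label{eq:scale}
D(cU)=D(U)+O(1/m).
\end{equation}

A \emph{scaled version} of $\HH$ is a matrix $\widetilde\HH=(r_ih_{ij}c_j)$ with all $r_i,c_j$ nonzero; $\HH$ itself is one. Inputs $\widetilde X_j$ for $\widetilde\HH$ give inputs $X_j=\kappa c_j\widetilde X_j$ for $\HH$, where $\kappa=1/\max_j|c_j|$. Then $(S_i,T_i)=(\kappa/r_i)(\widetilde S_i,\widetilde T_i)$. As scaling is reversible, \eqref{eq:scale} shows that the property in Definition~\ref{def:half} is invariant under scaling.

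\section{MAIN RESULT}\label{sec:main}

Let $\mathcal W$ be the set of values taken, at the off-diagonal entries of $\HH$, by polynomials with nonnegative integer coefficients. We say that $\HH$ satisfies Condition~($*$) if, for every $i$,
\begin{equation}
(w_1,w_2)\mapsto w_1+h_{ii}w_2\quad\text{is injective on }\mathcal W\times\mathcal W. \tag{$*$}
\end{equation}

\begin{theorem}[G\"ul et al. {\cite[Th.~1]{GSJBS}}]\label{thm:main}
For every $\HH$, if some scaled version of $\HH$ satisfies Condition~($*$), then each user achieves $1/2$ DoF. In every topology, the converse holds for almost all $\HH$.
\end{theorem}

\begin{remark}\label{rem:field}
Let $\mathbb F\subseteq\mathbb R$ be the field generated by the off-diagonal entries. The ring they generate is $\mathcal W-\mathcal W$. Injectivity therefore fails exactly when $h_{ii}a+b=0$ for some $a,b$ in this ring with $a\neq0$. Hence (cf. \cite[Rem.~4]{GSJBS}) Condition~($*$) says that
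\[
h_{ii}\notin\mathbb F,\qquad i=1,\dots,K .
\]
\end{remark}

The \emph{interference graph} of $\HH$ is the bipartite graph on the $K$ transmitters and $K$ receivers in which transmitter $j$ is joined to receiver $i$ whenever $i\neq j$ and $h_{ij}\neq0$. We identify this edge with the entry $h_{ij}$.

\begin{theorem}\label{thm:all}
The converse in Theorem~\ref{thm:main} holds for every $\HH$ whose interference graph is connected or is a forest. This includes all fully-connected $\HH$ and, for $K=3$, all $\HH$.
\end{theorem}

Remark~\ref{rem:example} will show that, for general topologies, the word ``almost'' cannot be removed from Theorem~\ref{thm:main}.

\section{PROOF IDEA AND AUXILIARY RESULTS FOR SUFFICIENCY}\label{sec:idea}

We first find a finite alphabet $\cP\subset\mathbb F$ that barely grows when interference is formed. Each user then sends a weighted sum of $L$ symbols from $\cP$, with the same weights for all users. A receiver sees about $|\cP|^{2L}$ points, and Condition~($*$) keeps signal and interference apart within each layer. Random weights place these points at distance about $|\cP|^{-2L}$ from one another. Thus $L\log|\cP|$ bits are conveyed with $m\approx 2L\log|\cP|$.

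For $d\geqslant1$, let $\cP_d\subset\mathbb F$ be the set of values taken, at the off-diagonal entries, by integer polynomials of degree at most $d$ with coefficients in $[-(2K)^d,(2K)^d]$. Comparing degrees and coefficients shows that, for $\psi_j,\psi_j'\in\cP_d$,
\begin{equation}\label{eq:closed}
\psi_i-\psi_i'\in\cP_{d+1}\qquad\text{and}\qquad\sum_{j\neq i}h_{ij}(\psi_j-\psi_j')\in\cP_{d+1}.
\end{equation}
The following growth argument is that of \cite[Lem.~1]{GSJBS}.

\begin{lemma}\label{lem:growth}
For every $\varepsilon>0$, there is a $d$ with $\log|\cP_{d+1}|\leqslant(1+\varepsilon)\log|\cP_d|$.
\end{lemma}
\begin{proof}
Otherwise $\log|\cP_d|$ would grow exponentially in $d$, since $|\cP_1|\geqslant2$. But there are at most $(d+1)^{K^2}$ monomials of degree at most $d$, so $\log|\cP_d|\leqslant(d+1)^{K^2}\log(2(2K)^d+1)$, which grows polynomially.
\end{proof}

The next lemma takes the place of Hochman's theorem.

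\begin{lemma}\label{lem:weights}
Let $\mathcal E\subset\mathbb R^L$ consist of at most $N$ vectors, each having a coordinate of absolute value at least $\gamma>0$. Then some $t\in[0,1]^L$ satisfies $|\langle t,e\rangle|\geqslant\gamma/(4N)$ for all $e\in\mathcal E$.
\end{lemma}
\begin{proof}
Draw $t$ uniformly. Given $e$, choose $k$ with $|e_k|\geqslant\gamma$ and condition on the other coordinates of $t$. The event $|\langle t,e\rangle|<\gamma/(4N)$ confines $t_k$ to an interval of length at most $1/(2N)$. The union of these events thus has probability at most $1/2$.
\end{proof}

\begin{remark}
This estimate is classical. It underlies the convergence half of the Khintchine--Groshev theorem and is related to Marstrand's projection theorem \cite{Marstrand}. In \cite{MGMK}, estimates of this type are applied to the channel coefficients. Here the randomness lies in weights that the code designer chooses, so no channel has to be discarded.
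\end{remark}

\section{PROOF OF SUFFICIENCY IN THEOREM \ref{thm:main}}\label{sec:suff}

By scaling invariance, we may assume that $\HH$ itself satisfies Condition~($*$). Fix $\varepsilon>0$, take $d$ from Lemma~\ref{lem:growth}, and put $q=|\cP_{d+1}|$ and $\beta=\max\cP_d$. Let $\gamma$ be the smallest nonzero value of $|h_{ii}a+b|$ over all $i$ and all $a,b\in\cP_{d+1}$. It does not matter how small $\gamma$ is, only that it does not depend on the number of layers. Define
\[
\delta_L:=\frac{\gamma}{4K\beta L\,q^{2L}} .
\]
For large $m$, let $L$ be the largest integer with $\delta_L\geqslant2^{-m}$. Then $L\to\infty$ as $m\to\infty$, and
\begin{equation}\label{eq:mL}
m=2L\log q+O(\log L).
\end{equation}

Apply Lemma~\ref{lem:weights}, with $N=Kq^{2L}$, to the nonzero vectors of the form $h_{ii}a+b$, where $1\leqslant i\leqslant K$ and $a,b\in\cP_{d+1}^L$. With the resulting $t$, take $n=1$ and
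\[
X_j=\frac{\langle t,\Psi_j\rangle}{\beta L},\qquad \Psi_1,\dots,\Psi_K\ \text{independent and uniform on }\cP_d^L .
\]
Since $\cP_d=-\cP_d$, we have $|X_j|\leqslant1$, and the power constraint is met.

We claim that $\fl{2^mS_i}$ determines both $\Psi_i$ and $T_i$. Consider two realizations $(\psi_j)$ and $(\psi_j')$ that give the same value of $\fl{2^mS_i}$, and let
\[
a=\psi_i-\psi_i',\qquad b=\sum_{j\neq i}h_{ij}(\psi_j-\psi_j').
\]
By \eqref{eq:closed}, $a,b\in\cP_{d+1}^L$. The two values of $S_i$ differ by
\[
\frac{|\langle t,h_{ii}a+b\rangle|}{\beta L}<2^{-m}\leqslant\delta_L ,
\]
so the choice of $t$ forces $h_{ii}a+b=0$. The coordinates of $a$ and $b$ lie in $\mathbb F$ and $h_{ii}$ does not, whence $a=b=0$. The two values of $T_i$ differ by $\langle t,b\rangle/(\beta L)=0$, and the claim follows.

As $\Psi_i$ and $T_i$ are independent, the claim gives
\[
H(\fl{2^mS_i})\geqslant H(\Psi_i)+H(T_i)\geqslant L\log|\cP_d|+H(\fl{2^mT_i}).
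\]
By \eqref{eq:mL} and the choice of $d$, we conclude that, for every $i$,
\[
\DoF_i\geqslant\frac{L\log|\cP_d|}{m}\geqslant\frac1{2(1+\varepsilon)}-o(1).
\]
Letting $\varepsilon$ tend to zero slowly enough with $m$ yields $\DoF_i\geqslant1/2-o(1)$. This holds as $m\to\infty$ through all values, not merely along a subsequence. \hfill$\square$

\section{PROOF OF NECESSITY IN THEOREM \ref{thm:main}}\label{sec:nec}

Fix a topology, and equip the entries that it does not set to zero with Lebesgue measure. The matrices violating Condition~($*$) form a Borel set, namely a countable union of sets $\{h_{ii}Q=P,\ Q\neq0\}$ with $P,Q$ integer polynomials in the off-diagonal entries. For fixed off-diagonal entries, $\mathbb F$ is countable, so almost every diagonal has no entry in $\mathbb F$. By Fubini's theorem, Condition~($*$) holds for almost all $\HH$ of this topology. In particular, the matrices that achieve $1/2$ DoF for each user but have no scaled version satisfying it form a null set. \hfill$\square$

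\medskip
The same observation was made for a more restrictive condition in \cite[Sec.~III]{SB}. Theorem~\ref{thm:main} is now proved, and we turn to the converse for individual matrices.

\section{ENTROPY INEQUALITIES AND ALIGNMENT}\label{sec:entropy}

Suppose that each user achieves $1/2$ DoF, and fix a sequence as in Definition~\ref{def:half}. Write $x\lesssim y$ for $x\leqslant y+o(1)$ along this sequence. The letters $U,V,W$ denote linear combinations, with fixed real coefficients, of the inputs and of independent copies of them. Primes indicate independent copies.

\begin{lemma}\label{lem:ineq}
We have $D(U)\lesssim1$, and
\begin{align}
D(U)\lesssim D(U+V)&\lesssim D(U)+D(V) &&\text{if $U,V$ are independent,}\label{eq:mono}\\
D(U+V+W)&\lesssim D(U+V)+D(V+W)-D(V)&&\text{if $U,V,W$ are independent,}\label{eq:kv}\\
D(U-W)&\lesssim D(U+V)+D(V+W)-D(V)&&\text{if $V$ is independent of $(U,W)$.}\label{eq:ruzsa}
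\end{align}
\end{lemma}
\begin{proof}
Let $A=\fl{2^mU}$, $B=\fl{2^mV}$, and $C=\fl{2^mW}$. If $\Theta$ is uniform on $[0,1)^n$ and independent of $A$, then $H(A)=h(A+\Theta)$ and $\mathbb E\|A+\Theta\|^2=O(4^mn)$. The Gaussian maximum-entropy bound gives $H(A)\leqslant mn+O(n)$, so $D(U)\lesssim1$.

Rounding before or after forming a signed sum of at most three terms changes each coordinate by a bounded amount. By the rounding principle, it suffices to prove \eqref{eq:mono}--\eqref{eq:ruzsa} for the entropies of $A,B,C$. For \eqref{eq:mono}, we have $H(A)=H(A+B\mid B)\leqslant H(A+B)\leqslant H(A)+H(B)$. For \eqref{eq:kv}, data processing gives
\[
H(A+B+C)-H(B+C)=I(A;A+B+C)\leqslant I(A;A+B)=H(A+B)-H(B).
\]
For \eqref{eq:ruzsa}, we have
\[
H(A+B)+H(B+C)\geqslant H(A-C,\,B+C)\geqslant H(A-C)+H(B+C\mid A,C)=H(A-C)+H(B).\qedhere
\]
\end{proof}

Inequality \eqref{eq:kv} is due to Kaimanovich and Vershik \cite{KV} and Madiman \cite{Madiman}. Inequality \eqref{eq:ruzsa} is the entropic Ruzsa triangle inequality, in the form of \cite[Lem.~1.1]{GMT} that allows $U$ and $W$ to be dependent. Sun \cite{Sun} has recently used inequalities of both types in a converse for distributed computation over finite fields.

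Since $D(S_i)-D(T_i)\gtrsim1/2$, the bounds $D(S_i)\lesssim1$ and $D(S_i)\lesssim D(X_i)+D(T_i)$ imply
\begin{equation}\label{eq:balance}
D(T_i)\lesssim\tfrac12\lesssim D(X_i),\qquad i=1,\dots,K.
\end{equation}
This is our counterpart of the entropy balancing in \cite[Sec.~VI]{GSJBS}.

Let $U$ and $V$ be nonzero multiples of inputs, possibly of the same input. We call them \emph{aligned}, and write $U\sim V$, if $D(U+V')\lesssim1/2$. This relation is symmetric, and by \eqref{eq:scale} it is preserved when both sides are multiplied by the same nonzero constant. It is also transitive. Indeed, if $U\sim V\sim W$, then \eqref{eq:mono}, \eqref{eq:kv}, and \eqref{eq:balance} give, for independent copies,
\begin{equation}\label{eq:trans}
D(U+W)\lesssim D(U+V+W)\lesssim\tfrac12+\tfrac12-D(V)\lesssim\tfrac12 .
\end{equation}
Finally, by \eqref{eq:mono}, any two summands of $T_i$ have a sum with $D\lesssim D(T_i)\lesssim1/2$. Thus
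\begin{equation}\label{eq:aligned}
h_{ij}X_j\sim h_{ik}X_k\qquad\text{whenever distinct transmitters $j,k$ both interfere at receiver $i$.}
\end{equation}

\begin{lemma}\label{lem:field}
If an input $X$ satisfies $X\sim X$, then $\Lambda:=\{0\}\cup\{\lambda\neq0: X\sim\lambda X\}$ is a subfield of $\mathbb R$.
\end{lemma}
\begin{proof}
By assumption, $1\in\Lambda$. For nonzero $a,b\in\Lambda$, scaling gives $b^{-1}X\sim X$ and $X\sim aX\sim abX$, so $b^{-1},ab\in\Lambda$.

It remains to show that $a-b\in\Lambda$ for $a,b\in\Lambda$ with $b\neq0$. We have $D(X+aX'+bX'')\lesssim1/2$, by \eqref{eq:trans} with $V=X$ if $a\neq0$, and by definition if $a=0$. Now \eqref{eq:ruzsa}, with $U=X+aX'$, $V=bX''$, and $W=bX'$, yields
\[
D\big(X+(a-b)X'\big)\lesssim D(X+aX'+bX'')+D(X''+X')-D(X'')\lesssim\tfrac12+\tfrac12-\tfrac12 .\qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{lem:field} does the work of the nested inductions in \cite[Sec.~VII]{GSJBS}. The idea that dilations with small sumsets are closed under field operations comes from sum-product theory; see \cite{TaoRings}, and \cite[Sec.~2]{TaoSlopes} for discrete entropy. A step similar to the last display appears in \cite[Lem.~18]{WSV}. By using the idea directly on quantized codewords, we avoid the single-letter formula and with it the exceptional set.
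\end{remark}

\section{PROOF OF NECESSITY FOR ALL FULLY-CONNECTED AND ALL 3-USER IC MATRICES}\label{sec:all}

Choose a spanning tree in each component of the interference graph. We call $\HH$ \emph{normalized} if all tree edges equal $1$. Every $\HH$ has a normalized scaled version: traverse each tree from a root, and scale the row or column of each new vertex so that the edge leading to it becomes $1$.

\begin{proposition}\label{prop:conv}
Let $\HH$ be normalized, of any topology, and suppose that each user achieves $1/2$ DoF. If transmitter $i$ and receiver $i$ lie in the same component $\mathcal C$, then $h_{ii}$ is not in the field generated by the edges of $\mathcal C$.
\end{proposition}
\begin{proof}
Receiver $i$ has a tree edge $h_{ij}=1$ with $j\neq i$, so $\mathcal C$ contains at least two transmitters. By \eqref{eq:aligned}, two transmitters joined by tree edges to a common receiver have aligned inputs. By symmetry and transitivity, all inputs in $\mathcal C$ are therefore aligned with one another and with themselves. Let $\Lambda$ be the field that Lemma~\ref{lem:field} assigns to $X_i$.

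Every edge $h_{\ell k}$ of $\mathcal C$ lies in $\Lambda$. This is clear for tree edges. For any other edge, receiver $\ell$ has a tree edge to a transmitter $p\neq k$, and \eqref{eq:aligned} gives $h_{\ell k}X_i\sim h_{\ell k}X_k\sim X_p\sim X_i$.

Suppose that $h_{ii}\in\Lambda$. Then $h_{ii}X_i\sim X_i\sim X_j$. Applying \eqref{eq:kv} to the independent vectors $U=h_{ii}X_i$, $V=X_j$, and $W=T_i-X_j$, we obtain
\[
\DoF_i=D(S_i)-D(T_i)\lesssim D(h_{ii}X_i+X_j)-D(X_j)\lesssim0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Suppose that each user achieves $1/2$ DoF, and normalize $\HH$. If the graph is connected, Proposition~\ref{prop:conv} gives $h_{ii}\notin\mathbb F$ for all $i$, which is Condition~($*$).

If the graph is a forest, then $\mathbb F=\mathbb Q$. By Proposition~\ref{prop:conv}, $h_{ii}$ is irrational whenever transmitter $i$ and receiver $i$ share a component. For each component $\mathcal C$, multiply its rows by some $s_{\mathcal C}>0$ and divide its columns by $s_{\mathcal C}$. This changes neither these $h_{ii}$ nor the off-diagonal entries. Every other diagonal entry is multiplied by a ratio $s_{\mathcal C}/s_{\mathcal C'}$ with $\mathcal C\neq\mathcal C'$, and so becomes irrational for almost every choice of the factors. Condition~($*$) then holds.

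For fully-connected $\HH$, the graph is connected, because any two transmitters interfere at a third receiver and no receiver is isolated. For $K=3$, the graph is a subgraph of a $6$-cycle, and hence is connected or a forest.
\end{proof}

\begin{remark}\label{rem:example}
Some assumption on the topology is needed. Let $K=6$, and let $\HH$ be block diagonal with blocks
\[
\begin{pmatrix}\sqrt2&1&1\\1&\sqrt2&1\\1&1&\sqrt2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\sqrt3&\sqrt2&1\\1&\sqrt3&1\\1&1&\sqrt3\end{pmatrix}.
\]
Each block satisfies Condition~($*$), so Section~\ref{sec:suff}, applied to each block, shows that each user achieves $1/2$ DoF. In every scaled version of $\HH$, however,
\[
\frac{h_{11}h_{32}}{h_{12}h_{31}}=\sqrt2=\frac{h_{45}h_{56}h_{64}}{h_{54}h_{65}h_{46}},
\]
and thus $h_{11}\in\mathbb F$.
\end{remark}

\section{AN APPLICATION}\label{sec:app}

The following statement appears in \cite[Th.~2]{GSJBS} for almost all matrices. Proposition~\ref{prop:conv} gives it for all of them.

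\begin{corollary}
Suppose that, for some distinct $i,j,k$, the entries $h_{ij},h_{ki},h_{kj}$ are nonzero and $h_{ii}h_{kj}/(h_{ij}h_{ki})$ is rational. Then it is impossible for each user to achieve $1/2$ DoF.
\end{corollary}
\begin{proof}
The edges $h_{ki},h_{kj},h_{ij}$ form a path from transmitter $i$ to receiver $i$. Include this path in a spanning tree and normalize. The given ratio is invariant under scaling, so $h_{ii}$ becomes rational, and Proposition~\ref{prop:conv} applies.
\end{proof}

\section*{APPENDIX: QUANTIZED ENTROPY AND ACHIEVABLE RATES}

For completeness, we include the standard comparison (cf. \cite{WSV}). Let $Z\in\mathbb R^n$ be a noise vector, and let $U$ be independent of $Z$ with finite second moment. Since $\fl{U+Z}-\fl U-\fl Z\in\{0,1\}^n$, each of $\fl U$ and $\fl{U+Z}$ has conditional entropy $O(n)$ given the other. Hence
\begin{align*}
I(U;U+Z)&\geqslant I(\fl U;\fl{U+Z})\geqslant H(\fl U)-O(n),\\
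I(U;U+Z)&=h(U+Z)-h(Z)\leqslant H(\fl{U+Z})-h(Z)\leqslant H(\fl U)+O(n).
\end{align*}
Taking $U=2^mS_i$ and $U=2^mT_i$, we obtain from the chain rule that
\[
I(X_i;Y_i)=I(S_i;Y_i)-I(T_i;2^mT_i+Z_i)=mn\,\DoF_i+O(n).
\]
Random coding, with interference treated as noise, achieves the rates $I(X_i;Y_i)/n$ simultaneously. Conversely, if the rates $R_i$ are achievable, then by Fano's inequality the inputs induced by a sufficiently long and reliable code satisfy $I(X_i;Y_i)/n\geqslant R_i-1$. Definition~\ref{def:half} is therefore equivalent to the existence of achievable rates with $\min_iR_i\geqslant(\frac12-o(1))\cdot\frac12\log\snr$ along a sequence $\snr\to\infty$.

\end{document}
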